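\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\norm}{\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Proof}{\noindent\underbar{Proof}\hskip 0.1in}
\newcommand{\Note}{\noindent\underbar{Note}\hskip 0.1in}
\title{SEMI-CLASSICAL STATES\\
FROM THE INVERSE FUNCTION THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Davies's theorem that a semi-classical
Schr\"odinger operator with a complex potential has approximate
eigenfunctions of arbitrarily high accuracy throughout a region of the
complex plane. Each of our states is the exponential of a polynomial,
cut off near a point. The polynomial comes from one application of the
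finite-dimensional inverse function theorem, which replaces the whole
JWKB expansion. The high energy results follow by scaling.
\vskip 0.1in
\noindent keywords: semi-classical limit, non-self-adjoint operators,
pseudospectrum, resolvent norm, Riccati equation, inverse function
theorem.
\end{abstract}

\section{Introduction}

A very small perturbation can move the eigenvalues of a
non-self-adjoint operator $H$ a long way. The effect is measured by the
pseudospectra
\[
\Spec_{\varepsilon}(H):=\{z:\norm (H-zI)^{-1}\norm>\varepsilon^{-1}\},
\]
where the norm is taken to be infinite on the spectrum; see \cite{TE}.
Davies \cite{D} proved that if $H=-h^{2}\rmd^{2}/\rmd x^{2}+V$, with
$V$ smooth, then the resolvent norm grows faster than every power of
$1/h$ at each point
\[
z=\eta^{2}+V(a),\qquad \eta\in\R\setminus\{0\},\quad \Im V'(a)\neq 0.
\]
Our purpose is to give a simpler proof of his main theorem, including
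the case of $h$-dependent potentials. It appears as Theorem 1 below.

The proof in \cite{D} expands the logarithm of the state in powers of
$h$. It solves an eikonal equation, solves a chain of transport
equations recursively, and bounds the resulting terms. Krej\v{c}i\v{r}\'{\i}k
and Siegl \cite{KS} developed this scheme much further. Zworski
\cite{Z} deduced the result from the microlocal theory that began with
H\"ormander's work on non-solvability \cite{H}. The direct proofs in
\cite{DSZ}, \cite[Section 3]{S} and, for analytic potentials,
\cite[Appendix A.1]{KSTV} expand an amplitude instead of a logarithm,
and so also have one transport equation for each power of $h$.
Trefethen's winding number method \cite{T} is of a different kind, but
it requires the symbol to equal $z$ at only one real frequency over
$a$, and here there are the two frequencies $\pm\eta$.

We use no expansion in $h$, no transport equations and no induction.
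The function $\exp(-h^{-1}\int w)$ is annihilated by $H-z$ if $w$
satisfies the Riccati equation $w^{2}-hw'=V-z$. We look for $w$ among
polynomials of degree less than $N$, and ask for the equation to hold
only to order $N$ at $a$. Differentiation is a bounded operator on this
space, so $hw'$ is no longer a singular perturbation, and the inverse
function theorem gives a solution at once. A single pointwise bound
then controls both the error in the equation and the error caused by
the cut-off.

The exponential ansatz and its Gaussian localisation are as in
\cite{D}, and it is standard that only Taylor coefficients at one point
matter \cite{H,S}. Our finite system is equivalent to asking that the
$N$th derivative of a solution of the Riccati equation vanish at $a$.
In that form it is an instance of the zero-derivative principle, which
is used to locate slow manifolds \cite{GKKZ}. The Riccati equation is
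also solved in spaces of polynomials in numerical work on oscillatory
equations \cite{AB,SB}. We have not seen these ideas used to prove
Davies's theorem, and no result from the papers cited is needed below.

\section{The main estimate}

Let $I$ be an open interval, and let $H$ be any closed operator in
$L^{2}(I)$ which is given on $C_{c}^{\infty}(I)$ by
\[
Hf:=-h^{2}f''+V_{h}f.
\]
The complex potentials $V_{h}$ are defined for $0\leq h\leq h_{0}$.
They are smooth in $x$, and $V_{h}(x)$ and all its $x$-derivatives are
continuous in $(h,x)$. We fix $a\in I$ and $\eta\in\R\setminus\{0\}$
with $\Im V_{0}'(a)\neq 0$, and put
\[
z:=\eta_{h}^{2}+V_{h}(a_{h}),
\]
where $a_{h}\in I$ and $\eta_{h}\in\R$ tend to $a$ and $\eta$ as
$h\to 0$. Theorem 1 of \cite{D} is the case $I=\R$, $a_{h}=a$,
$\eta_{h}=\eta$. The extra freedom does not affect the proof and is
used in Section 3.

\begin{theorem}
There is a $\delta>0$ with the following property. For every $n>0$
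there is a constant $c_{n}>0$ such that, whenever $0<h<\delta$, some
non-zero $\tilde f\in C_{c}^{\infty}(I)$ satisfies
\[
\norm H\tilde f-z\tilde f\norm\leq c_{n}h^{n}\norm\tilde f\norm .
\]
\end{theorem}

\Proof Choose $\delta\leq h_{0}$ so that $z$ is bounded for
$0<h<\delta$. When $h$ is bounded away from $0$, any fixed
$\tilde f\neq 0$ will do if $c_{n}$ is large enough. We may therefore
fix $n$ and take $h$ as small as we please. The letter $C$ denotes
constants independent of $h$ and $s$.

Put $q_{h}(s):=V_{h}(a_{h}+s)-z$. Near $s=0$ these functions converge
uniformly, with each of their derivatives, to
$q_{0}(s):=V_{0}(a+s)-V_{0}(a)-\eta^{2}$. Fix an integer $N\geq 2n+1$.
Let $\cP$ be the space of complex polynomials of degree less than $N$,
and let $Tu\in\cP$ denote the Taylor polynomial of a function $u$ at
$0$. Define $w_{0}:=T\sqrt{q_{0}}$, using the branch for which
$w_{0}(0)=i\eta$. Since $z$ depends only on $\eta_{h}^{2}$, we may
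choose the sign of $\eta$ so that
\[
4\gamma:=\Re w_{0}'(0)=\frac{\Im V_{0}'(a)}{2\eta}>0.
\]

The polynomial map
\[
\Phi(h,w):=\bigl(h,\,T(w^{2}-hw')\bigr)
\]
of $\R\times\cP$ into itself sends $(0,w_{0})$ to $(0,Tq_{0})$. Its
derivative there is $(t,v)\mapsto(t,T(2w_{0}v-tw_{0}'))$. This is
injective, because $w_{0}v$ vanishes at $0$ to the same order as $v$.
By the inverse function theorem we may define
$(h,w_{h}):=\Phi^{-1}(h,Tq_{h})$ for small $h$, and $w_{h}\to w_{0}$ in
$\cP$. The function
\[
r_{h}:=q_{h}+hw_{h}'-w_{h}^{2}
\]
then satisfies $Tr_{h}=0$. Taylor's theorem and the convergence of
$q_{h}$ and $w_{h}$ provide $\rho>0$, with $[a-2\rho,a+2\rho]\subset I$,
such that
\begin{equation}\label{one}
|r_{h}(s)|\leq C|s|^{N},\qquad \Re w_{h}'(s)\geq 2\gamma
\end{equation}
for $|s|\leq\rho$ and small $h$.

Since $q_{h}(0)$ is real, the imaginary part of the equation
$r_{h}(0)=0$ is
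\[
2\Re w_{h}(0)\,\Im w_{h}(0)=h\Im w_{h}'(0).
\]
As $\Im w_{h}(0)\to\eta\neq 0$, this gives $|\Re w_{h}(0)|\leq Ch$.
Hence, by (\ref{one}), the polynomial
$\psi(s):=\int_{0}^{s}w_{h}(t)\,\rmd t$ satisfies
\begin{equation}\label{two}
\Re\psi(s)\geq\gamma s^{2}-Ch,\qquad |\psi(s)|\leq C|s|
\end{equation}
for $|s|\leq\rho$.

Take $\xi\in C_{c}^{\infty}(-\rho,\rho)$ equal to $1$ near $0$, and put
$\tilde f(a_{h}+s):=\xi(s)\rme^{-\psi(s)/h}$. Then
\[
(H\tilde f-z\tilde f)(a_{h}+s)
=\bigl(\xi r_{h}+2hw_{h}\xi'-h^{2}\xi''\bigr)\rme^{-\psi/h}.
\]
The bracket is at most $C|s|^{N}$ in modulus, by (\ref{one}) and
because $\xi'$ and $\xi''$ vanish near $0$. The first bound in
(\ref{two}) now gives
\[
\norm H\tilde f-z\tilde f\norm
\leq C\sup_{s\in\R}|s|^{N}\rme^{-\gamma s^{2}/h}\leq Ch^{N/2}.
\]
The second gives $|\tilde f(a_{h}+s)|\geq\rme^{-C}$ for $|s|\leq h$, so
that $\norm\tilde f\norm\geq\rme^{-C}h^{1/2}$. The ratio of the two
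norms is therefore at most $Ch^{(N-1)/2}\leq Ch^{n}$, and the theorem
is proved.

\section{The High Energy Limit}

For completeness we recover the other two theorems of \cite{D}, by the
scaling argument used there. Consider the potential
\[
W(x):=\sum_{m=1}^{k}b_{m}x^{p(m)},\qquad x>0,
\]
where $p(1)<\ldots<p(k)$ are real, $p:=p(k)$ is positive, and the
complex coefficient $b_{k}$ has positive real and imaginary parts. Let
$H$ be any closed operator in $L^{2}(\R)$ or $L^{2}(0,\infty)$ which is
given on $C_{c}^{\infty}(0,\infty)$ by $Hf:=-f''+Wf$. This includes the
polynomial potentials of \cite[Theorem 2]{D}.

\begin{theorem}
Let $0<\arg(z)<\arg(b_{k})$. Then for every $M>0$
\[
\lim_{\sigma\to+\infty}\sigma^{-M}\norm(H-\sigma zI)^{-1}\norm=\infty .
\]
\end{theorem}

\Proof Put $h:=\sigma^{-(p+2)/(2p)}$. On $C_{c}^{\infty}(0,\infty)$ the
unitary dilation by the factor $\sigma^{1/p}$ transforms $H-\sigma z$
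into
\[
\sigma\Bigl(-h^{2}\frac{\rmd^{2}}{\rmd x^{2}}+V_{h}-z\Bigr),\qquad
V_{h}(x):=\sum_{m=1}^{k}b_{m}h^{2(p-p(m))/(p+2)}x^{p(m)}.
\]
These potentials satisfy the conditions of Section 2 on
$I=(0,\infty)$, with $V_{0}(x)=b_{k}x^{p}$. At the point
$a:=(\Im z/\Im b_{k})^{1/p}$ we have $\Im V_{0}'(a)>0$ and
\[
z-V_{0}(a)=\bigl(\cot\arg(z)-\cot\arg(b_{k})\bigr)\Im z>0.
\]
Since $\Im V_{0}$ is strictly increasing and $V_{h}\to V_{0}$ locally
uniformly, the intermediate value theorem provides points $a_{h}\to a$
with $\Im V_{h}(a_{h})=\Im z$. The numbers $z-V_{h}(a_{h})$ are real
and have a positive limit, so for small $h$ they equal $\eta_{h}^{2}$,
where $\eta_{h}\to\eta>0$. Theorem 1 now yields, for every $n$ and all
large $\sigma$, a non-zero $g\in C_{c}^{\infty}(0,\infty)$ such that
\begin{equation}\label{three}
\norm Hg-\sigma zg\norm\leq c_{n}\sigma^{1-n(p+2)/(2p)}\norm g\norm .
\end{equation}
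The result follows because $n$ is arbitrary.

\vskip 0.1in
The same functions deal with central potentials in any dimension.

\begin{theorem}
The conclusion of Theorem 2 also holds for every closed operator $H$ in
$L^{2}(\R^{d})$ which is given on
$C_{c}^{\infty}(\R^{d}\setminus\{0\})$ by
\[
Hf(x):=-\Delta f(x)+W(|x|)f(x).
\]
\end{theorem}

\Proof The map sending $g\in C_{c}^{\infty}(0,\infty)$ to
$|x|^{-(d-1)/2}g(|x|)$ is a constant multiple of an isometry. It
intertwines $H$ with
\[
-\frac{\rmd^{2}}{\rmd r^{2}}+\frac{(d-1)(d-3)}{4r^{2}}+W(r).
\]
The additional term is a power with exponent $-2<p$, so this operator
is of the form treated in Theorem 2 and (\ref{three}) applies to it.

\vskip 0.1in
\Note For analytic potentials the power $h^{n}$ in Theorem 1 can be
replaced by $\rme^{-c/h}$; see \cite{DSZ,KSTV}. That refinement is not
part of Davies's theorem and is not treated here.

\begin{thebibliography}{99}

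\bibitem{AB} F.J. Agocs and A.H. Barnett: An adaptive spectral method
for oscillatory second-order linear ODEs with frequency-independent
cost. arXiv:2212.06924.

\bibitem{D} E.B. Davies: Semi-classical states for non-self-adjoint
Schr\"odinger operators. Commun. Math. Phys. 200 (1999) 35--41.

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski: Pseudospectra
of semiclassical (pseudo-)differential operators. Comm. Pure Appl.
Math. 57 (2004) 384--415.

\bibitem{GKKZ} C.W. Gear, T.J. Kaper, I.G. Kevrekidis and A. Zagaris:
Projecting to a slow manifold: singularly perturbed systems and legacy
codes. SIAM J. Appl. Dyn. Syst. 4 (2005) 711--732.

\bibitem{H} L. H\"ormander: Differential equations without solutions.
Math. Ann. 140 (1960) 169--173.

\bibitem{KS} D. Krej\v{c}i\v{r}\'{\i}k and P. Siegl: Pseudomodes for
Schr\"odinger operators with complex potentials. J. Funct. Anal. 276
(2019) 2856--2900.

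\bibitem{KSTV} D. Krej\v{c}i\v{r}\'{\i}k, P. Siegl, M. Tater and
J. Viola: Pseudospectra in non-Hermitian quantum mechanics. J. Math.
Phys. 56 (2015) 103513.

\bibitem{S} J. Sj\"ostrand: Spectral properties of non-self-adjoint
operators. Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2009),
Expos\'e I. arXiv:1002.4844.

\bibitem{SB} T. Stojimirovic and J. Bremer: An accelerated
frequency-independent solver for oscillatory differential equations.
arXiv:2409.18487.

\bibitem{T} L.N. Trefethen: Wave packet pseudomodes of variable
coefficient differential operators. Proc. R. Soc. A 461 (2005)
3099--3122.

\bibitem{TE} L.N. Trefethen and M. Embree: Spectra and Pseudospectra.
Princeton University Press, 2005.

\bibitem{Z} M. Zworski: A remark on a paper of E.B. Davies. Proc. Amer.
Math. Soc. 129 (2001) 2955--2957.

\end{thebibliography}
\end{document}
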